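\documentclass[12pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fg}{{\mathfrak g}}
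\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\sO}{{\mathsf O}}
\newcommand{\rs}{{\rm rs}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\baselineskip=15.5pt

\title[Correspondences between moduli of connections]{Torelli theorem
for correspondences between moduli spaces of connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14D20, 14C34, 14H60}

\keywords{Connection, moduli space, correspondence, Torelli theorem}


\begin{abstract}
Let $X$ and $Y$ be compact connected Riemann surfaces of genus at least
two, and let $G$ and $G'$ be simple adjoint groups. Let $\cM$ and $\cM'$
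be components of the moduli spaces of $G$--connections on $X$ and of
$G'$--connections on $Y$. Suppose that a variety admits a proper
surjective morphism to $\cM$ and a dominant morphism to $\cM'$. We prove
that $X\cong Y$ and $G\cong G'$, and that the two morphisms differ by an
isomorphism $\cM\cong\cM'$ induced by such isomorphisms. For arbitrary
nonabelian reductive groups we determine when two moduli spaces of
connections have a common finite cover, ramified or not. In particular,
the Torelli theorems of Biswas and Mu\~noz hold in genus two, and they
remain true when isomorphisms are replaced by finite correspondences.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove that a moduli space of connections
on a compact Riemann surface determines the Riemann surface even if it
is known only up to finite covers, with arbitrary ramification allowed.
Nothing of this kind holds for moduli spaces of bundles or for character
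varieties. Indeed, by Noether normalization any two projective varieties
of the same dimension have a common finite cover, and so do any two
affine varieties of the same dimension.

Let $X$ be a compact connected Riemann surface of genus $g\geq 2$, and
let $G$ be a connected reductive complex algebraic group. Denote by
$\cM_X(G,\delta)$ the connected component of the moduli space of
holomorphic $G$--connections on $X$ on which the bundles have
topological type $\delta\in\pi_1(G)$ \cite{Si1}. Isomorphisms
$X\to Y$ and $\tau:G\to G'$ induce an isomorphism
\[
\cM_X(G,\delta)\,\longrightarrow\,\cM_Y(G',\tau(\delta))\, ,
\]
which we call \textit{standard}. Varieties are always irreducible, and
morphisms are algebraic.

Our main result is the following.

\begin{theorem}\label{thm0}
Let $X$ and $Y$ be compact connected Riemann surfaces of genus at least
two, and let $G$ and $G'$ be simple groups of adjoint type. Let $W$ be a
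variety with morphisms
\[
\cM_X(G,\delta)\,\stackrel{p}{\longleftarrow}\,W\,
\stackrel{q}{\longrightarrow}\,\cM_Y(G',\delta')\, ,
\]
where $p$ is proper and surjective and $q$ is dominant. Then
$q=\sigma\circ p$ for a standard isomorphism $\sigma$. In particular,
$X\cong Y$ and $(G,\delta)\cong(G',\delta')$.
\end{theorem}

No relation between the genera, the groups or the dimensions is assumed.
Neither the properness of $p$ nor the dominance of $q$ can be dropped;
see Remark \ref{sharp}.

Fix $x_0\in X$ and integers $r\geq 2$ and $d$. Let $\cM_X(r,d)$ be the
moduli space of logarithmic connections of rank $r$, singular over $x_0$
with residue $-\frac dr{\rm Id}$, whose determinant is $\cO_X(dx_0)$ with
its de Rham connection. Projectivization makes it a finite cover of
$\cM_X({\rm PGL}(r,\C),\,d \bmod r)$. Hence Theorem \ref{thm0} gives:

\begin{corollary}\label{cor0}
Let $X$ and $Y$ have genus at least two. If some variety which is proper
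and surjective over $\cM_X(r,d)$ admits a dominant morphism to
$\cM_Y(r',d')$, then $X\cong Y$, $r=r'$ and $d\equiv\pm d'\pmod r$.
\end{corollary}

Biswas and Mu\~noz proved that an isomorphism $\cM_X(r,d)\cong
\cM_Y(r,d)$ forces $X\cong Y$ when $g\geq 3$ and $r$, $d$ are coprime,
and they left the case $g=2$ open \cite{BM1}. The same conclusion for
$g\geq 3$ was obtained in \cite{BM2} for $d=0$, and in \cite{Sin} for
several singular points. All these proofs use the polarized Hodge
structure on the third cohomology, which is not preserved by passing to
a finite cover.

The proof of Theorem \ref{thm0} takes place at infinity, in Simpson's
compactification \cite{Si2}, whose boundary is fibered by Hitchin
fibers. The Hitchin Hamiltonians do not extend to first order off the
boundary. This obstruction is a known reason for the absence of regular
functions on moduli of connections (compare \cite{FT}). We use it to
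show that a correspondence preserves the boundary and is unramified in
codimension one. The curve, the group and the bundles are then recovered
from the dual variety of the Hitchin discriminant. The idea of this last
step comes from the work on moduli of bundles of Hwang and Ramanan
\cite{HR}, Biswas, G\'omez and Mu\~noz \cite{BGM}, and Fringuelli
\cite{Fr}, who classified the automorphisms for all simple groups when
$g\geq 4$. Additional arguments are needed here to reach $g=2$ and
$g=3$.

Call two varieties \textit{commensurable} if some variety admits finite
surjective morphisms onto both. For reductive groups we prove:

\begin{theorem}\label{thm00}
Let $X$ and $Y$ have genus at least two, and let $G$ and $G'$ be
nonabelian connected reductive groups. Then $\cM_X(G,\delta)$ and
$\cM_Y(G',\delta')$ are commensurable if and only if
\begin{itemize}
\item $X\cong Y$,
\item the centers of $G$ and $G'$ have the same dimension, and
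\item some isomorphism of the adjoint groups takes the image of $\delta$
to the image of $\delta'$.
\end{itemize}
\end{theorem}

The moduli space of logarithmic ${\rm GL}(r,\C)$--connections in
\cite{BM1} is a finite cover of a moduli space of
$({\rm PGL}(r,\C)\times\C^*)$--connections. So Theorem \ref{thm00}
extends \cite[Theorem 1.2]{BM1} as well. Abelian groups must be
excluded, by the rank one counterexample at the end of \cite{BM1}.

\section{The moduli space of $\lambda$--connections}\label{sec2}

Until Section \ref{sec8}, the group $G$ is a product of simple groups
and a torus, and ``simple'' means simple of adjoint type. Write
$\cM=\cM_X(G,\delta)$ and $\dim\cM=2n$. If $G$ is simple, then
$n=(g-1)\dim G$. We call the case $g=2$, $G={\rm PGL}(2,\C)$
\textit{exceptional}; among simple groups it is characterized by $n=3$.
Objects attached to $(Y,G',\delta')$ will carry a prime. We collect the
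known facts that will be used.

\medskip\noindent
\textbf{(F1)} Let $\cH$ be the moduli space of semistable
$\lambda$--connections of type $\delta$. It is a normal quasiprojective
variety, and $\lambda:\cH\to{\mathbb A}^1$ is \'etale locally a product,
with normal irreducible fibers. The fiber $\cH_0$ is the moduli space of
Higgs bundles. The scaling action of $\C^*$ identifies
$\cH\setminus\cH_0$ with $\cM\times\C^*$. Every orbit has a limit as the
scalar tends to $0$. Every fixed point is the limit of a point of $\cM$,
namely of the associated variation of Hodge structure. Since $\cM$ is
biholomorphic to an affine variety, it contains no complete curve. See
\cite{Si1}, \cite[\S\S 4, 9, 10]{Si2} and \cite[Theorem C]{CFFM}.

\medskip\noindent
\textbf{(F2)} The Hitchin map $h:\cH_0\to B=\bigoplus_{i=1}^\ell
H^0(X,K_X^{d_i})$ is proper and surjective, its fibers have pure
dimension $n=\dim B$, and $\cO(\cH_0)=\cO(B)$. Let $\cH^\rs\subset\cH$
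be the locus of stable objects whose automorphism group is the center.
It is smooth over ${\mathbb A}^1$, and its complement has codimension at
least two in every fiber. For general $b\in B$, the fiber
$A_b=h^{-1}(b)$ lies in $\cH_0^\rs$ and is a torsor for an abelian
variety. See \cite{Hi2}, \cite[\S\S II, III]{Fa} and
\cite[Theorem C]{CFFM}.

\medskip\noindent
\textbf{(F3)} The manifold $\cH_0^\rs$ is hyperk\"ahler, and $\cH^\rs$
is the part of its twistor space over ${\mathbb A}^1$ \cite{Hi1},
\cite[Theorem 4.2]{Si2}. In particular $\cH^\rs$ is diffeomorphic to
$\cH_0^\rs\times\C$. It has an algebraic relative symplectic form
$\Omega$ of weight one, for which $A_b$ is Lagrangian. Let $\omega_I$ be
the K\"ahler form of $\cH_0^\rs$.

Choose local holomorphic extensions $\beta_i$ of $h$ to $\cH$. The
cocycle $(\beta_i-\beta_j)/\lambda$ defines a linear map
$\kappa:T_b^*B\to H^1(A_b,\cO)$. The Kodaira--Spencer class of a twistor
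family is represented by $\Omega^{-1}\omega_I$. Hence, up to a universal
nonzero constant,
\begin{equation}\label{kappa}
\kappa(df)\,=\,[\,\iota_{\xi_f}\omega_I|_{A_b}]\, ,
\end{equation}
where $\xi_f$ is the Hamiltonian vector field of $f\circ h$. The $\xi_f$
give all the holomorphic vector fields on $A_b$, so \textit{$\kappa$ is
an isomorphism}.

\medskip\noindent
\textbf{(F4)} Put $\cH^*=\cH\setminus h^{-1}(0)$. The geometric quotient
$\overline\cM=\cH^*/\C^*$ is a complete normal variety containing $\cM$
\cite[\S 11]{Si2}, \cite[\S 3.1]{FM}. Let $Z$ be the $\Q$--Cartier
divisor on it which pulls back to $\cH_0$. Its support maps to the
weighted projective space $\PP(B)$, of dimension $n-1$, and $Z$
restricts on its support to the pullback of an ample class. So $Z$ is
nef and $Z^{n+1}$ is numerically zero.

Let $f$ be a homogeneous polynomial of weight $k$ on $B$. On invariant
affine open subsets covering $\cH^*$, extend $f\circ h$ to functions
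$f_i$ of weight $k$. On the corresponding open subsets of
$\overline\cM$, the rational functions $s_i=f_i/\lambda^k$ satisfy
\begin{equation}\label{si}
\dv(s_i)\,\geq\,-kZ\, ,\qquad \dv(s_i-s_j)\,\geq\,-(k-1)Z\, .
\end{equation}
Arcs in $\overline\cM$ lift to $\cH^*$ after a ramified base change.
Therefore, if an arc $\gamma$ in $\cM$ tends to $Z$, and $\mu$ is a
function on the arc vanishing to the order $\gamma\cdot Z$, then the
rescaled arc $\mu\gamma$ converges in $\cH^*$.

\medskip\noindent
\textbf{(F5)} Let $G$ be semisimple. Let $\cN\subset\cH_0$ be the
projective moduli space of semistable bundles, and put
$\cN^\rs=\cN\cap\cH^\rs$. The $\lambda$--connections on bundles in
$\cN^\rs$ form an open subset $\cU\subset\cH^\rs$. It is a vector bundle
over $\cN^\rs$, on which $\C^*$ acts by scalars, and
$\cU\cap\cH_0=T^*\cN^\rs$ as a symplectic variety. As
$\dim h^{-1}(0)=n$, a general bundle $E$ has no nonzero nilpotent Higgs
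field. So the restriction of $h$ to $H^0(X,\ad(E)\otimes K_X)$ is
finite, flat and surjective. If $G$ is simple and the case is not
exceptional, the complement of $T^*\cN^\rs$ in $\cH_0$ has codimension
at least two \cite[Theorem II.6]{Fa}, and $\Pic(\cN^\rs)$ has rank one
\cite{BLS}, \cite{Te}.

\medskip\noindent
\textbf{(F6)} Let $G$ be simple. A power of the inverse determinant of
cohomology of the adjoint bundle descends to a line bundle $\cL$ on
$\cH$, ample on $\cN$. The classes of $\omega_I$ on $\cH_0^\rs$ and of
$\Omega$ on $\cM^\rs$ are nonzero multiples of $c_1(\cL)$. The stack of
$\lambda$--connections is the twisted cotangent bundle of the stack of
bundles associated with $\lambda$ times the determinant bundle
\cite[\S IV]{Fa}, \cite[\S 4]{BF}. Thus, given a family of
$\mu$--connections parametrized by a smooth variety $S$, where
$\mu\in\cO(S)$, the pullback of $\cL$ to $S$ carries a
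$\mu$--connection. It is functorial in $S$, and multiplying the family
by a function multiplies it by the same function.

\begin{lemma}\label{class}
If $G$ is simple, then $H^1(\cH_0^\rs,\Q)=0$, the line bundle $\cL$ is
ample, and it generates $\Cl(\cH_0)_\Q$ and $\Cl(\cH)_\Q=\Cl(\cM)_\Q$.
For any $G$, the restriction map $\Cl(\cH)_\Q\to\Pic(A_b)_\Q$ is
injective.
\end{lemma}

\begin{proof}
Let $G$ be simple. Outside the exceptional case, $\Cl(\cH_0)$ has rank
one by (F5). In the exceptional case we pass to the finite cover
parametrizing rank two Higgs bundles with fixed determinant. A given
bundle underlies at most a three--dimensional family of stable Higgs
bundles. By \cite[Proposition 3.3]{Hi1}, the nonstable bundles that
occur form families of dimension at most one, apart from the bundles
$L\oplus L^{-1}$ with $\deg L=0$. So the complement of the cotangent
bundle of the moduli space of stable bundles contains no divisor in odd
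degree, and one divisor in even degree. That moduli space is an
intersection of two quadrics in $\PP^5$ in the first case, and the
complement of a quartic in $\PP^3$ in the second \cite{NR}. So the rank
is again one.

The smooth variety $\cH_0^\rs$ has only constant units, and its Picard
group has finite rank. Hence $H^1(\cH_0^\rs,\Q)=0$. By (F3), the group
$\Pic(\cH^\rs)_\Q$ then embeds in $H^2(\cH^\rs,\Q)=H^2(\cH_0^\rs,\Q)$,
and therefore in $\Pic(\cH_0^\rs)_\Q$. Also $\Cl(\cH)=\Cl(\cM)$, because
$\cH_0$ is a principal prime divisor. As $\cH$ is quasiprojective, $\cL$
is ample.

In general $\Cl(\cM)_\Q$ is the direct sum of the corresponding groups
for the factors, since the smooth loci of the simple factors have
$H^1=0$. The factor for the torus is an affine bundle over a power of
the Jacobian, and this power is also its Hitchin fiber. The last
assertion follows.
\end{proof}

We turn next to the way the fibers $A_b$ degenerate.

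\section{The discriminant of the Hitchin map}\label{sec3}

In this section $G$ is simple, with Lie algebra $\fg$ and Cartan
subalgebra $\ft$. The quotient $\fc$ of $\ft$ by the Weyl group has
coordinates $b_1,\dots,b_\ell$ of degrees $2=d_1\leq\dots\leq d_\ell$,
and the degree $d_\ell$ occurs only once. The discriminant
$\Delta\in\C[\fc]$ is reduced and, up to a constant, monic in $b_\ell$
\cite[\S 1]{Fr}. Put
\[
{\mathfrak D}\,=\,\{\Delta=0,\ \partial\Delta/\partial b_\ell\neq 0\}
\,\subset\,\fc\, .
\]
Let $\cT\subset B\times X$ be the set of pairs $(b,x)$ such that
$b(x)\in{\mathfrak D}$ and $\Delta(b)$ has a zero of order exactly two
at $x$. Let $\cD\subset B$ be the closure of its image.

\begin{lemma}\label{disc}
Assume that the case is not exceptional.
\begin{enumerate}
\item The set $\cT$ has pure dimension $n-1$, and its fibers over $X$
have pure dimension $n-2$. For a general point $b$ of a component of the
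divisor $\cD$ there is exactly one $x$ with $(b,x)\in\cT$. The conormal
line of $\cD$ at $b$ is spanned by the differential of the function
$b\mapsto\Delta(b(x))$.
\item For general $x$, the $b$ such that $\Delta(b)$ vanishes to order
at least three at $x$ have codimension at least three.
\item Outside a subset of codimension two in $B$, all multiple zeros $x$
of $\Delta(b)$ are double, and either $(b,x)\in\cT$, or the points of
$\ft$ over $b(x)$ have stabilizers of rank two. Moreover, outside such a
subset, $b$ does not lift to the Hitchin base of a proper Levi subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
All the $K_X^{d_i}$ are globally generated, and $K_X^{d_\ell}$ is very
ample. So, for every $x$, the two equations defining $\cT$ are
independent in the directions of $H^0(X,K_X^{d_\ell})$. This gives the
dimensions, and $\cT\to B$ has finite fibers. Both $\Delta(b(x))$ and
its derivative in $x$ vanish on $\cT$, so its differential in $b$ kills
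the tangent spaces of $\cT$. The restriction of this differential to
$H^0(X,K_X^{d_\ell})$ is a nonzero multiple of evaluation at $x$, and
this determines $x$. We have proved (1).

For general $x$, all $1$--jets of $b$ and all $2$--jets of $b_\ell$ at
$x$ occur. The set $\{\Delta=0\}\setminus{\mathfrak D}$ has codimension
at least two in $\fc$. At a general point of the singular locus of
$\{\Delta=0\}$ the stabilizer has rank two, and $\Delta$ has the local
form $v^2-u^k$, of multiplicity two. Hence, for general $x$, a multiple
zero at $x$ of a kind not listed in (3) imposes at least three
conditions. At each of the finitely many other points, a multiple zero
imposes at least two conditions. Finally, the Hitchin base of a proper
maximal Levi subgroup $L$ has dimension $(g-1)\dim L+1\leq n-3$.
\end{proof}

\begin{proposition}\label{mono}
The local monodromy of $H^1(A_b,\Q)$ around any prime divisor of $B$ is
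unipotent. Outside the exceptional case, it is nontrivial exactly for
the components of $\cD$.
\end{proposition}

\begin{proof}
Let $\LL_b$ be the sheaf of Weyl group invariants in the direct image,
under the cameral cover, of the constant sheaf $\ft_\Q$. The description
of $A_b$ as a generalized Prym variety \cite[\S III]{Fa} gives
$H^1(A_b,\Q)\cong H^1(X,\LL_b)$ as local systems.

Let $b_0$ be a general point of the divisor, and let $b$ be near $b_0$.
The zeros of $\Delta(b_0)$ are at most double. This is true in the
exceptional case also, where the quadratic differentials with a multiple
zero form a conic and six lines in $\PP(B)$. Around each double zero $x$
choose a small disk $\DD$. The monodromy minus the identity is the sum,
over these disks, of the compositions
\begin{equation}\label{var}
H^1(X,\LL_b)\to H^1(\DD,\LL_b)\to H^1_c(\DD,\LL_b)\to H^1(X,\LL_b)\, ,
\end{equation}
where the middle arrow is the local variation.

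The disk contains two branch points, whose monodromies are reflections.
They generate the stabilizer of a point over $b_0(x)$, because the
Milnor fiber of a reduced complete intersection curve singularity is
connected. If this stabilizer has rank two, then $h^0(\DD,\LL_b)$ and
the Euler characteristic of $\LL_b$ on $\DD$ both equal $\ell-2$, and so
$H^1(\DD,\LL_b)=0$. Otherwise the cameral curve of $b_0$ has nodes over
$x$. Then $H^1(\DD,\LL_b)$ is a line, and by the Picard--Lefschetz
formula the middle arrow is an isomorphism. Thus the monodromy acts as a
product of Dehn twists in disjoint circles, and it is unipotent.

Outside the exceptional case, nodes of the second kind occur only for
$b_0\in\cD$, and then for exactly one disk. We have
$H^0(X\setminus\DD,\LL_b)=0$, for otherwise the monodromy of the cameral
cover of $b_0$ would fix a nonzero vector of $\ft$, and $b_0$ would lift
to a proper Levi subgroup. So the last arrow in Eqn. \eqref{var} is
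injective, and by duality the first is surjective.
\end{proof}

\begin{corollary}\label{simple}
For very general $b$, the abelian variety $A_b$ is simple. For general
$b$, the homomorphism $\pi_1(A_b)\to\pi_1(\cH_0^\rs)$ is surjective, and
the group $\pi_1(\cH_0^\rs)\cong\pi_1(\cM^\rs)$ is finite and abelian.
\end{corollary}

\begin{proof}
The monodromy group is generated by unipotent elements, so its Zariski
closure is connected. The homology of an abelian subvariety of a very
general fiber is preserved by a subgroup of finite index, hence by the
whole group. A nonzero proper abelian subvariety would therefore give
two independent divisor classes on the generic fiber of $h$. This
contradicts Lemma \ref{class}.

Since $B$ is simply connected, the surjectivity will follow from
\cite[Lemma 1.5]{No} once we find, over each prime divisor of $B$, a
point of $\cH_0^\rs$ where $h$ is a submersion. It is one at $(E,\theta)$
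if every $\theta(x)$ is a regular element, because the cokernel of
$\ad\theta$ is then $\bigoplus K_X^{d_i}$. Such Higgs bundles exist in
every topological type over any $b$ with $\Delta(b)\neq 0$: modify the
Kostant--Hitchin section by a cocharacter of the centralizer, at a point
where $\Delta(b)$ does not vanish. They are stable if $b$ does not lift
to a proper Levi subgroup. In the exceptional case a line bundle of
balanced multidegree on the nodal spectral curve gives a stable one.
Regularity is an open condition, so by the codimension statement in (F2)
we can move the point into $\cH_0^\rs$ while staying over the divisor.
Finiteness now follows from $H^1(\cH_0^\rs,\Q)=0$.
\end{proof}

With these preparations we can study a correspondence near the boundary.

\section{The divisor at infinity}\label{sec4}

Let $G$ again be a product of simple groups and a torus. By a
\textit{model} we mean a normal variety $\cW$ with a proper, surjective
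and generically finite morphism $\pi:\cW\to\cH^*$, and a function $t$
with $t^m=\pi^*\lambda$, such that $\cW_0=\{t=0\}$ is reduced. The last
condition can always be achieved by extracting a further root of $t$ and
normalizing.

Let $U$ be a small ball around a general point of $B$, and let $\cF$ be
a connected component of its inverse image in $\cW_0$. Then $\cF\to U$
is a proper and topologically trivial fibration, with connected fibers
$F_b$, and $\cO(\cF)=\cO(U)$. Each $F_b$ maps onto $A_b$, because the
finite part of the Stein factorization of $\pi$ is an open map. By the
trace map, $\pi^*:H^1(A_b,\cO)\to H^1(F_b,\cO)$ is injective.

\begin{lemma}\label{obs}
Let $u$ be a section of $\cO_\cW/(t^m)$ over $\cF$, and let $f\in\cO(U)$
be its reduction modulo $t$. The obstruction in $H^1(\cF,\cO)$ to
lifting $u$ to $\cO_\cW/(t^{m+1})$ restricts on $F_b$ to
$\pi^*\kappa(df)$. In particular, if $u$ lifts, then $f$ is constant.
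\end{lemma}

\begin{proof}
For any $\varphi\in\cO(U)$, the functions $\varphi(\beta_i)$ agree modulo
$t^m$, where the $\beta_i$ are as in (F3). Since $\cO(\cF)=\cO(U)$, we
find by successive subtraction $f_k\in\cO(U)$, with $f_0=f$, such that
$u$ is represented locally by $\sum_{k<m}t^kf_k(\beta_i)$. Modulo
$t^{m+1}$, two of these representatives differ by $df(\beta_i-\beta_j)$.
\end{proof}

\begin{lemma}\label{meet}
Every regular function on $\cM$ is constant. If $\Theta\neq 0$ is an
effective divisor on $\cM$, then the closure of $\Theta\times\C^*$ in
$\cH$ meets the general fiber $A_b$.
\end{lemma}

\begin{proof}
Let $\varphi\neq 0$ be a regular function, with a pole of order $k\in\Z$
along $\cH_0$. The restriction $f$ of $\lambda^k\varphi$ to $\cH_0$ is
nonzero of weight $k$, and $\kappa(df)=0$. So $f$ is a constant and
$k=0$. If $\varphi-f$ were nonzero, it would have $k<0$. Hence
$\varphi=f$.

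If the closure of $\Theta\times\C^*$ missed $A_b$, then by Lemma
\ref{class} a multiple of $\Theta$ would be the divisor of a regular
function on $\cM$.
\end{proof}

Now let $W$ be a normal variety with a finite surjective morphism
$p:W\to\cM$ and a dominant morphism $q:W\to\cM'$. Choose a complete
normal variety $\overline W\supset W$ to which they extend as morphisms
$\overline p$ and $\overline q$ to $\overline\cM$ and $\overline\cM{}'$.
Put
\[
D\,=\,\overline p^{\,*}Z\, ,\qquad D'\,=\,\overline q^{\,*}Z'\, .
\]
The support of $D$ is $\overline W\setminus W$. So there is a least
rational number $c>0$ such that $D'\leq cD$.

\begin{proposition}\label{ineq}
We have $c\leq 1$. If $q$ is finite, then $D=D'$.
\end{proposition}

\begin{proof}
Let $\cW$ be the normalization of the closure of
$\{(w,\,t^mp(w),\,t)\}$ in $\overline W\times\cH^*\times{\mathbb A}^1$.
Choose $m$ so that $\cW$ is a model and $mc\in\Z$. By (F4), $\cW_0$ maps
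onto the support of $D$, and $D$ pulls back to the divisor of $t^m$.

Let $R$ be the pullback of $cD-D'$ to $\cW$. It is effective, and it has
degree at most zero on every complete curve, because $D'$ is nef. So an
irreducible complete curve that meets $R$ lies in $R$. Hence the support
of $R$ is a union of connected components of fibers of $\cW_0\to B$. By
the minimality of $c$, it is not all of $\cW_0$. Let $\cW\to\cW_1$ be
the Stein factorization of $\pi$. The image of $R$ in $\cW_1$ is then a
proper closed subset of $\{t=0\}$, and every component of
$\{t=0\}\subset\cW_1$ dominates $\cH_0$. Consequently we may choose
$\cF$ disjoint from $R$. Near $\cF$, the pullback of $D'$ is the divisor
of $t^{mc}$.

Take a polynomial of weight $k>0$ on $B'$ which is nonzero at the image
of some point of $\cF$. Let $s_i$ be the associated functions on open
subsets of $\overline\cM{}'$. By Eqn. \eqref{si}, the functions
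\begin{equation}\label{ui}
u_i\,=\,t^{mck}\,\overline q^{\,*}s_i
\end{equation}
are regular on open sets covering $\cF$, and they agree modulo $t^{mc}$.
Their common reduction $f\in\cO(U)$ is nonzero. Scaling $t$ shows that
$f$ is homogeneous of weight $ck>0$, so it is not constant. If $c>1$,
this contradicts Lemma \ref{obs}. The second assertion follows by
exchanging $p$ and $q$.
\end{proof}

\begin{proposition}\label{finite}
If $G$ and $G'$ are simple, then $q$ is finite.
\end{proposition}

\begin{proof}
We first show that $c=1$. Suppose that $c<1$. Replacing $\cL'$ by a
power, take a section $s$ of $q^*\cL'$ with nonzero divisor, and put
$\Theta=p_*\dv(s)$. By (F6), the line bundle $q^*\cL'$ has a connection
$\nabla$ over a dense open subset of $W$. Put $\eta=\nabla s/s$. Since
$\cH'$ is a good quotient of a parameter space, every point of it with
values in a discrete valuation ring comes, after a finite extension,
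from a family. Hence $\nabla$ is regular along every divisor of $W$. So,
locally on $\cM^\rs$, the trace $\Tr\eta$ is the sum of a regular form
and the logarithmic differential of an equation of $\Theta$.

Regard $\Tr\eta$ as a relative form on $\cH$ over ${\mathbb A}^1$. Let
$\xi$ be a rational vector field, regular at the generic point of
$\cH_0$, with $\xi(\lambda)=0$. Let $v$ be a valuation of
$\C(W)(\lambda)$ over $\cH_0$, normalized by $v(\lambda)=1$. Then
$v(D)=1$ and $a:=v(D')\leq c$. By (F4), over a finite extension of the
valuation ring, $\lambda^aq$ comes from a family of
$\lambda^a$--connections. We may assume that a root of $\lambda$ is a
uniformizer of this extension. Then $\xi$ extends to it, and $s$ is a
rational power of $\lambda$ times a generator. By (F6), the function
$\lambda^a\eta(\xi)$ is regular. Thus $(\Tr\eta)(\xi)$ has order at
least $-c>-1$ along $\cH_0$, so it has no pole there.

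Therefore the above local description of $\Tr\eta$ holds on all of
$\cH^\rs$, with the closure of $\Theta\times\C^*$ in place of $\Theta$.
Restrict $\Tr\eta$ to a general complete intersection curve in a general
$A_b$. By Lemma \ref{meet}, the sum of its residues is positive, which
is absurd. So $c=1$.

We next show that $n=n'$. Since $q$ is dominant, $n\geq n'$. Take $\cF$
as in the proof of Proposition \ref{ineq}, and take $b\in U$ very
general. The divisor $D'$ has degree zero on curves in $F_b$. So $F_b$
maps into a fiber of $Z'\to\PP(B')$, which has dimension $n'$. If
$n>n'$, then $\overline q$ contracts a curve $C\subset F_b$ whose image
in $A_b$ is a curve. By Corollary \ref{simple} this image generates
$A_b$, so $H^1(A_b,\cO)\to H^1(C,\cO)$ is injective. The functions in
Eqn. \eqref{ui} define a section of $\cO_\cW/(t^m)$, and a single one of
them is defined near all of $C$. By Lemma \ref{obs}, the nonzero class
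$\kappa(df)$ therefore vanishes on $C$, a contradiction.

It remains to show that $D$ and $D'$ have the same support. For then $q$
is proper, and so it is finite, as $W$ has no complete curves. Replace
$\overline W$ by a smooth projective variety birational to it and
dominating it, and let $H$ be an ample class. Since $D'\leq D$ and both
are nef,
\[
0\,\leq\,D\cdot D'^{\,n}\cdot H^{n-1}\,\leq\,D^{n+1}\cdot H^{n-1}\,=\,0\, .
\]
Let $F'$ be a general fiber of the map from the support of $D'$ to
$\PP(B')$. The class $D'^{\,n}$ is a positive combination of the
irreducible components of $F'$. So $D$, as well as $D'$, has
$H$--degree zero on each of them.

Fix a connected component $F''$ of $F'$, and let $a$ be maximal such
that $D-aD'$ is effective near $F''$. As $F'$ is general, some
irreducible component of $F''$ is not contained in $D-aD'$. Having
degree zero, it is disjoint from $D-aD'$. By connectedness, so is all of
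$F''$. Hence a component of $D$ which is not a component of $D'$ misses
$F'$. By Lemma \ref{meet}, its image in $\overline\cM{}'$ is not a
divisor. For large $k$, the divisor $kD'-D$ is thus effective up to
$\overline q$--exceptional divisors, and its negative is
$\overline q$--nef. The negativity lemma \cite[Lemma 3.39]{KM}, applied
to the Stein factorization of $\overline q$, gives $D\leq kD'$.
\end{proof}

The equality $D=D'$ will now be used to rule out ramification.

\section{Ramification of a correspondence}\label{sec5}

\begin{proposition}\label{etale}
Let $W$ be a normal variety with finite surjective morphisms
$p:W\to\cM$ and $q:W\to\cM'$ such that $(p,q)$ is birational onto its
image. Then $p$ and $q$ are \'etale in codimension one. A valuation of
$\C(W)(\lambda)$ lying over the divisor $\cH_0$ also lies over the
divisor $\cH_0'$, and $\C(B)$ and $\C(B')$ have the same algebraic
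closure in its residue field.
\end{proposition}

\begin{proof}
Let $\cW$ be the normalization of the closure of
$\{(t^mp(w),\,t^mq(w),\,t)\}$ in $\cH^*\times\cH'^*\times{\mathbb A}^1$.
Since $D=D'$, the last sentence of (F4) shows that the projections $\pi$
and $\pi'$ are both proper. For suitable $m$, the variety $\cW$ is a
model over both sides. The two maps from $\cW_0$ to $B\setminus\{0\}$
and $B'\setminus\{0\}$ are proper, and $B$, $B'$ are affine. So their
fibers have the same connected components. As $\dim B=\dim B'$, any
$\cF$ as in Section \ref{sec4} plays the same role for $\pi'$. Write
$A'$ for the abelian variety onto which $\pi'$ maps $F_b$.

Let $\cH_t$ and $\cH'_t$ denote the base changes by $\lambda=t^m$. The
image of $\pi_1(F_b)$ in $\pi_1(A_b)$ has finite index. Let $\cA$ be the
corresponding unramified cover of a tubular neighborhood of $A_b$ in
$\cH_t$. After shrinking $U$ and $\cA$, the map $\pi$ lifts to a proper
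surjective map $\rho$ from a neighborhood of $\cF$ in $\cW$ to $\cA$. We
claim that, for every $k\geq 1$, there is a map $\psi_k$ from the
subspace $\{t^k=0\}$ of $\cA$ to $\cH'_t$ such that
\begin{equation}\label{factor}
\pi'\,\equiv\,\psi_k\circ\rho \pmod{t^k}\, .
\end{equation}

Consider $k=1$. The local extensions $\beta_i'$ of $h'$ agree modulo
$t^m$. Applying Lemma \ref{obs} to their components, and using that
$\kappa'$ is surjective, we get
\[
\pi'^*H^1(A',\cO)\,\subset\,\pi^*H^1(A_b,\cO)\,\subset\,H^1(F_b,\cO)\, .
\]
Take complex conjugates on resolutions of the irreducible components of
$F_b$. It follows that for each holomorphic one--form $\alpha'$ on $A'$
there is one $\alpha$ on $A_b$ such that $\pi'^*\alpha'=\pi^*\alpha$ on
all these resolutions. Integrating along paths in the connected space
$F_b$, we see that $\pi'|_{F_b}$ is the composition of $\rho$ with an
affine map of complex tori. So $\pi'|_\cF$ is constant on the fibers of
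$\rho$. It descends to the manifold $\cA_0=\{t=0\}\subset\cA$, and this
gives $\psi_1$.

Put $\cV=\psi_1^*T\cH'_0$. The trace splits
$\cO_{\cA_0}\to\rho_*\cO_\cF$, so $\rho^*$ is injective on $H^1$ of any
vector bundle. Near $A'$, the bundle $T\cH'_0$ is an extension of the
trivial bundle $h'^*TB'$ by its dual. Since $\cO(\cA_0)=\cO(U)=\cO(\cF)$,
the five lemma gives
\begin{equation}\label{H0}
H^0(\cA_0,\cV)\,=\,H^0(\cF,\rho^*\cV)\, .
\end{equation}
Suppose that $\psi_k$ has been constructed. Its local extensions modulo
$t^{k+1}$, over the $t$--line, form a torsor for $\cV$. The pullback of
this torsor to $\cF$ is trivialized by $\pi'$. So the torsor is trivial,
and by Eqn. \eqref{H0} the trivialization given by $\pi'$ descends. This
proves Eqn. \eqref{factor}.

The two maps $\cW\times_\cA\cW\to\cH'_t$ given by $\pi'$ therefore agree
to all orders along $t=0$, and so they agree near it. After shrinking
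$\cA$, the map $\pi'$ is constant on the fibers of $\rho$. But
$(\pi,\pi',t)$ is generically injective, so $\rho$ has degree one. That
map is also finite, so $\rho$ has finite fibers, and it is an
isomorphism. Thus $\cW\to\cH_t$ is \'etale along the whole inverse image
of a general $A_b$. By Lemma \ref{meet}, the morphism $p$ has no branch
divisor. By symmetry, $q$ has none, and $\cW\to\cH'_t$ is \'etale along
$\cF$ as well. The assertions about valuations follow.
\end{proof}

Assume now that $G$ and $G'$ are semisimple. Let $W$ be a normal variety
with simply connected smooth locus, and let $p:W\to\cM$ and
$q:W\to\cM'$ be finite, surjective and \'etale in codimension one. Then
$p$ is Galois; let $\Gamma$ be its group.

Let $\cW$ now denote the normalization of $\cH$ in $W\times\C^*$, with
the finite equivariant morphism $P:\cW\to\cH$. Since $\cU\cap\cM$ is an
affine bundle over $\cN^\rs$, the restriction of $p$ to it is pulled
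back from a connected \'etale cover $\widetilde\cN\to\cN^\rs$. Hence
\begin{equation}\label{Utilde}
P^{-1}(\cU)\,=\,\cU\times_{\cN^\rs}\widetilde\cN\, .
\end{equation}
So $\cW_0=\{\lambda=0\}$ is reduced and irreducible, and $P$ is \'etale
over $\cH^\rs$ by purity. By Corollary \ref{simple}, the inverse image
$\widetilde A_b$ of a general $A_b$ is connected. Therefore $\Gamma$
acts on it by translations, and $\cO(\cW_0)=\cO(B)$. Define
$Q:\cW'\to\cH'$ in the same way. Let $\cL_i$ and $\cL'_j$ be the line
bundles attached to the simple factors of $G$ and $G'$.

\begin{proposition}\label{extend}
The $p^*\cL_i$ and the $q^*\cL'_j$ span the same subspace of
$\Cl(W)_\Q$. If $G$ and $G'$ are simple, the identity map of
$W\times\C^*$ extends to an isomorphism $\cW\cong\cW'$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{etale} to the normalization of the image of $W$
in $\cM\times\cM'$. It shows that $\cW$ and $\cW'$ are isomorphic in
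codimension one, and that the resulting birational map between $\cW_0$
and $\cW'_0$ respects the Hitchin fibrations.

Let $\Omega'$ be a linear combination, with nonzero coefficients, of the
relative symplectic forms of the simple factors of $G'$. Its pullback
extends to a relative symplectic form on $P^{-1}(\cH^\rs)$, again
written $\Omega'$, for which the $\widetilde A_b$ are Lagrangian. Take
$\gamma\in\Gamma$. A fiberwise translation of finite order in a
Lagrangian fibration is locally the time--one flow of a closed
one--form on the base, so it is symplectic. Hence
\[
\eta\,=\,(\gamma^*\Omega'-\Omega')/\lambda
\]
is a regular relative form. It has weight zero, so on the vector bundle
in Eqn. \eqref{Utilde} it is pulled back from $\widetilde\cN$. Its
restriction to $\widetilde A_b$ is invariant under translations, and
$\widetilde A_b$ dominates $\widetilde\cN$ by (F5). Therefore
$\gamma^*\eta=\eta$. As $\gamma$ has finite order, $\eta=0$.

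By (F6), the Chern class of each $q^*\cL'_j$ on the smooth locus of $W$
is thus $\Gamma$--invariant. This locus is simply connected, so its
rational Picard group embeds in $H^2$. Hence the class of $q^*\cL'_j$ in
$\Cl(W)_\Q$ is invariant, and it comes from $\cM$. The first assertion
now follows from Lemma \ref{class} and symmetry.

Let $G$ and $G'$ be simple. Then $q^*\cL'$ is a rational multiple of
$p^*\cL$. The multiple is positive, because $\cO(W)=\C$ by Lemma
\ref{meet}. So suitable powers of the ample line bundles $P^*\cL$ and
$Q^*\cL'$ have the same ring of sections. Both $\cW$ and $\cW'$ are open
in the Proj of this ring, which is separated. If the closed invariant
subset $\cW\setminus\cW'$ of $\cW$ were nonempty, it would contain a
fixed point. By (F1) and the going--down theorem, this point would be
the limit of an orbit $\{w\}\times\C^*$. But that orbit also has a limit
in $\cW'$. Hence $\cW\subset\cW'$, and by symmetry they are equal.
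\end{proof}

Such an isomorphism identifies the spaces of Higgs fields on
corresponding bundles. In the next section we recover a bundle from this
space.

\section{Higgs fields on a general bundle}\label{sec6}

Let $G$ be simple. We identify $\fg$ with $\fg^*$ by the Killing form
$(\,,\,)$. For a $G$--bundle $E$ put $V=H^0(X,\ad(E)\otimes K_X)$. After
trivializing $E$ and $K_X$ near $x\in X$, we have the evaluation map and
its transpose
\[
\ev_x\,:\,V\longrightarrow\fg\, ,\qquad
j_x\,:\,\fg\longrightarrow V^*=H^1(X,\ad(E))\, .
\]
The kernel of $j_x$ consists of the polar parts of the sections of
$\ad(E)(x)$.

\begin{lemma}\label{general}
Let $E$ be a general bundle of type $\delta$.
\begin{enumerate}
\item For general $x$, the map $\ev_x$ is surjective.
\item Outside the exceptional case, there is no $x\in X$ such that
$\ev_x(V)$ lies in a proper parabolic subalgebra.
\end{enumerate}
\end{lemma}

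\begin{proof}
We degenerate $E$ to a bundle with abelian monodromy. Every element of a
compact connected semisimple group is a commutator \cite{Go}. So a
maximal compact subgroup $G_c\subset G$ contains two commuting elements
which, assigned to the two generators of one handle of $X$, define a
flat bundle of type $\delta$. Let $S$ be a maximal torus of their
centralizer in $G_c$, and $\fs$ its complexified Lie algebra. Twist the
flat bundle by a very general homomorphism $\pi_1(X)\to S$, and call the
result $E_0$. Then
\[
\ad(E_0)\,=\,\bigoplus\nolimits_\chi\fg_\chi\otimes L_\chi\, ,
\]
where $\chi$ runs over the weights in $\fg$ of the abelian group
generated by $S$ and the two elements. We have $\fg_1=\fs$, and for
$\chi\neq 1$ the line bundle $L_\chi$ is nontrivial of degree zero.

Say that $\chi\neq 1$ is \textit{bad} at $x$ if $L_\chi\cong\cO_X(y-x)$
for some $y$. For $E_0$, the kernel of $j_x$ is the sum of the
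$\fg_\chi$ with $\chi$ bad at $x$. A nontrivial line bundle can be
written as $\cO_X(y-x)$ in at most two ways, since $X$ has at most one
pencil of degree two.

To prove (1), take $x$ at which no weight is bad, with
$h^0(\cO_X(2x))=1$. Choose a coordinate $z$ and a flat trivialization at
$x$. Choose $a\in{\rm Lie}\,G_c$ such that $\ad a$ is injective on
$\fs$. Let $E_\epsilon$ be obtained by regluing $E_0$ at $x$ by
$\exp(\epsilon a/z)$. It is enough to show that
$H^0(\ad(E_\epsilon)(x))=0$ for some $\epsilon$. Otherwise there is a
holomorphic family $w=w_0+\epsilon w_1+\cdots$ of sections of $\ad(E_0)$
over $X\setminus\{x\}$, with $w_0\neq 0$, such that
$\exp(\epsilon\ad a/z)w$ has at most a simple pole. Then $w_0$ lies in
$H^0(\ad(E_0)(x))=\fs$. Next, $w_1$ has at most a simple pole, so
$w_1\in\fs$ too. Consequently
\[
w_2\,=\,-[a,[a,w_0]]/(2z^2)+O(1/z)\, .
\]
For $s\in\fs$, the function $(w_2,s)$ has at most a double pole, so it
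is constant. Hence $([a,w_0],[a,s])=0$ for all $s\in\fs$. The Killing
form is definite on $[a,{\rm Lie}\,S]$, so $w_0=0$, a contradiction.

Suppose that (2) fails. The condition in (2) is closed among the bundles
with $H^0(\ad(E))=0$, so each such bundle of type $\delta$ has a point
$x$ with $\ev_x(V)$ in a proper parabolic subalgebra.

First assume that $S\neq 1$. Deform $E_0$ in a direction
$\xi\in H^1(\ad(E_0))$ all of whose components $\xi_\chi$ are nonzero.
The map $s\mapsto[\xi,s]$ is injective on $\fs=H^0(\ad(E_0))$. So the
nearby bundles have $H^0(\ad)=0$, and their spaces of Higgs fields
converge to the annihilator $V_0$ of $[\xi,\fs]$ in
$H^0(\ad(E_0)\otimes K_X)$. Passing to the limit, we find $x$ and a
proper parabolic subalgebra $\fp$ containing $\ev_x(V_0)$. Its
nilradical $\fn=\fp^\perp$ satisfies $j_x(\fn)\subset[\xi,\fs]$.

Since $\fs\otimes H^0(K_X)\subset V_0$, we have $\fs\subset\fp$. So
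$\fn$ and $j_x(\fn)$ are stable under $S$. A nonzero element of
$[\xi,\fs]$ has nonzero components in two opposite nonzero weights of
$S$, so it is not an eigenvector. Therefore $j_x(\fn)=0$, and only
weights bad at $x$ occur in $\fn$. We recall that the centralizer of
$\fn$ in $\fg$ is contained in $\fn$. In particular, the weights of $S$
in $\fn$ span $\fs^*$.

Let $\chi$ and $\chi'$ be distinct nontrivial weights, with
$\chi|_S\neq 1$. Because the twist was very general, they are not bad at
a common point in either of the following cases.
\begin{itemize}
\item The restrictions to $S$ are linearly independent. Indeed, the
pairs $(\cO_X(y-x),\cO_X(y'-x))$ depend on only $3<2g$ parameters.
\item The restriction $\chi'|_S$ equals $1$ or $\chi|_S$. Then $L_{\chi'}$
or $L_{\chi'}\otimes L_\chi^{-1}$ is nontrivial and independent of the
twist, so a common bad point would confine $L_\chi$ to a curve.
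\end{itemize}
It follows that $\dim S=1$, that the zero weight of $S$ does not occur
in $\fn$, and that each weight space of $S$ in $\fn$ lies in a single
$\fg_\chi$. The centralizer of $S$ is then orthogonal to $\fn$, so it
lies in $\fp$ and preserves these weight spaces. If $\chi'\neq 1$ were a
weight trivial on $S$, then $\fg_{\chi'}$ would therefore commute with
$\fn$, which is impossible. So $\fs$ is its own centralizer, and
$\fg={\mathfrak{sl}}_2$. But then $g\geq 3$, and a general $L_\chi$ is
not of the form $\cO_X(y-x)$. This is a contradiction.

Now assume that $S=1$. Then $G={\rm PGL}(r,\C)$, the weights are the
nontrivial elements of a group $(\Z/r)^2$, and the $\fg_\chi$ are the
lines spanned by the monomials in the clock and shift matrices
\cite[\S 4.1]{BFM}. As $H^0(\ad(E_0))=0$, there is a point $x$ such that
$\ev_x(V)$, for $E_0$, does not generate the matrix algebra. So the
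weights which are not bad at $x$ lie in a maximal subgroup $\Lambda$ of
$(\Z/r)^2$. Write $L_\chi=\cO_X(y_\chi-x)$ for $\chi\notin\Lambda$, and
take $1\neq\chi'\in\Lambda$. Then $L_{\chi'}=\cO_X(y_{\chi\chi'}-y_\chi)$
in at least $r^2/2$ ways, so $r=2$ and $g\geq 3$. In this case we may
choose $E_0$ so that two of the three $L_\chi$ are any given line
bundles of order two with Weil pairing $-1$. At most $\binom{2g+2}{2}$
line bundles of order two have the form $\cO_X(y-x)$. The remaining ones
number at least $2^g$, so two of them have Weil pairing $-1$. With this
choice at most one weight is bad at $x$, whereas two weights lie outside
$\Lambda$. This finishes the proof.
\end{proof}

From now on ``general'' for a bundle means that it lies in $\cN^\rs$,
that $h|_V$ is finite, and that Lemma \ref{general} holds for it.

\begin{proposition}\label{linear}
Let $G$ and $G'$ be simple, with neither case exceptional. Let
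$\phi:B\to B'$ be a $\C^*$--equivariant isomorphism with
$\phi(\cD)=\cD'$. There is an isomorphism $f:X\to Y$ with the following
property. If $E$ and $E'$ are general, and $\Psi:V\to V'$ is a linear
isomorphism with $h'\circ\Psi=\phi\circ h$, then $\ad(E)$ and
$f^*\ad(E')$ are isomorphic as bundles of Lie algebras.
\end{proposition}

\begin{proof}
The polynomial vector fields of lowest weight on $B$ are the constant
ones along $H^0(X,K_X^{d_\ell})$. So $\phi$ induces a linear isomorphism
of this space with its counterpart in $B'$. By the proof of Lemma
\ref{disc}(1), the conormal lines of $\cD$ restrict on this space to the
points of the pluricanonical embedding of $X$. Hence there is an
isomorphism $f:X\to Y$ such that $\phi\times f$ takes the closure of
$\cT$ to the closure of $\cT'$. We use it to identify $Y$ with $X$.

Fix a general $x\in X$, and let $\cT_x\subset V$ be the set of $\theta$
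with $(h(\theta),x)\in\cT$. It has pure dimension $n-2$. The Gauss map
of the hypersurface $V\cap h^{-1}(\cD)$ is defined at the general point
of each component of $\cT_x$. Call the closures in $\PP(V^*)$ of the
images of these components the \textit{Gauss images} at $x$. The
transpose of $\Psi$ matches the Gauss images for $E'$ with those for
$E$. We now compute them.

Let $a\in\fg$ be a regular element lying over ${\mathfrak D}$. Its
nilpotent part $e$ is conjugate to a root vector. The gradient of
$\Delta$ at $a$ is a nonzero multiple of $e$, because on the centralizer
of the semisimple part of $a$, the function $\Delta$ is locally a unit
times the quadratic invariant of ${\mathfrak{sl}}_2$. Let $\sO$ be the
orbit of the long or of the short root vectors, and let $H_\sO$ be the
set of such $a$ with $e\in\sO$. It is open in the hypersurface
$\{\Delta=0\}\subset\fg$. The equivariant map $H_\sO\to\PP(\sO)$ has
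fibers of dimension $\dim\fg-\dim\sO$. So its fiber over $[e]$ is a
dense open subset $\fz(e)^\circ$ of the centralizer $\fz(e)$.

The nonregular elements have codimension three in $\fg$. By this and
Lemma \ref{disc}(2), the set $\cT_x$ agrees, up to subsets of smaller
dimension, with the union over $\sO$ of the sets
\begin{equation}\label{incid}
\{\theta\in V\ \mid\ \theta(x)\in\fz(e)^\circ \text{ and }
(\theta'(x),e)=0 \text{ for some } e\in\sO\}\, ,
\end{equation}
where $\theta'(x)$ is the derivative. By Lemma \ref{disc}(1), the Gauss
map sends such a $\theta$ to $[j_x(e)]$. The set in Eqn. \eqref{incid}
is a nonempty hypersurface in $\ev_x^{-1}(H_\sO)$, and $j_x$ is
injective. Thus each Gauss image is either $j_x(\PP(\overline\sO))$ or a
hypersurface in it which meets $j_x(\PP(\sO))$.

We claim that the first possibility occurs for the long root orbit
$\sO_{\min}$. Let $N_e$ be the kernel of the linear form
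$(\theta'(x),e)$ on $\ev_x^{-1}(\fz(e))$. If the claim fails, then for
general $e\in\sO_{\min}$ the space $I_e=\ev_x(N_e)$ is a hyperplane of
$\fz(e)$ disjoint from $\fz(e)^\circ$, and $N_e=\ev_x^{-1}(I_e)$. Being
a component of $\fz(e)\setminus\fz(e)^\circ$, the hyperplane $I_e$ is an
ideal. So it contains $[\fz(e),\fz(e)]$. Outside type $A$ this is
impossible: $\fz(e)$ is then perfect, being the semidirect product of a
semisimple algebra and a Heisenberg algebra, on whose abelianization the
former acts without invariants. For ${\mathfrak{sl}}_r$ we must have
$I_e=[\fz(e),\fz(e)]$, and there are three cases.
\begin{itemize}
\item If $r\geq 4$, then $I_e$ contains $e+s$, where
$s\in{\mathfrak{sl}}_{r-2}$ has distinct nonzero eigenvalues. This
element lies in $\fz(e)^\circ$.
\item If $r=3$, then $I_e$ is the nilradical of a Borel subalgebra, and
by continuity $N_e\supset\ev_x^{-1}(I_e)$ for all $e\in\sO_{\min}$. Any
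nilpotent $a$ lies in some $I_e$ with $a^2\in\C e$. So $\det\theta$
vanishes twice at $x$ whenever $\theta(x)$ is nilpotent. This
contradicts the surjectivity of $h|_V$.
\item If $r=2$, then $I_e=0$, and every $\theta$ vanishing at $x$
vanishes twice. So $h$ maps a subspace of dimension $n-3$ into
$H^0(K_X^2(-4x))$, which has dimension $n-4$ as $g\geq 3$. This
contradicts the finiteness of $h|_V$.
\end{itemize}
The claim is proved.

Nilpotent orbits have even dimension. So $j_x(\PP(\sO_{\min}))$ is the
unique Gauss image of smallest odd dimension, and it spans $j_x(\fg)$.
Consequently there is a linear isomorphism $\Psi_x:\fg\to\fg'$ with
$\ev_x\circ\Psi=\Psi_x\circ\ev_x$, whose transpose $T$ takes
$\sO'_{\min}$ to $\sO_{\min}$.

We next show that $T$ is a scalar multiple of an isomorphism of Lie
algebras. By \cite{De}, the identity component of
$\Aut(\PP(\sO_{\min}))$ is $G$, unless $\fg={\mathfrak{sp}}_{2\ell}$
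with $\ell\geq 2$, in which case it is ${\rm PGL}(2\ell,\C)$. As
$\dim\fg=\dim\fg'$, either both algebras are of this kind or neither is.
If neither is, $T$ conjugates $G'$ to $G$, and Schur's lemma gives the
assertion.

In the symplectic case, write $\fg={\rm Sym}^2\C^{2\ell}$. The minimal
orbit consists of the tensors of rank one, so $T$ is induced by a linear
isomorphism of the standard representations. We may thus assume that $T$
is the identity, and that the two brackets come from two symplectic
forms $\omega$ and $\omega'$. The short root orbit $\sO$ consists of the
tensors of rank two whose plane is $\omega$--isotropic, and similarly
for $\sO'$. There is a Gauss image which is not contained in the minimal
orbit. If it is the full orbit closure, then $\sO=\sO'$, so $\omega$ and
$\omega'$ are proportional. If it is a hypersurface, then by counting
dimensions the general fiber over it is dense in $\ev_x^{-1}(\fz(e))$,
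for both $E$ and $E'$. Since $\fz(e)^\perp=T_e\sO$, the orbits $\sO$ and
$\sO'$ are tangent along a common hypersurface. Hence the hyperplane
sections of ${\rm Gr}(2,2\ell)$ defined by $\omega$ and $\omega'$ are
tangent along a subset of codimension at most two in the Grassmannian.
They are tangent at a plane only if it lies in the kernel of one of the
finitely many degenerate forms $\omega'-a\omega$. For a nonzero form,
such planes have codimension at least four. So $\omega'=a\omega$ for
some $a$, as required.

We conclude that $\Psi_x=a(x)\psi_x$, where $a$ is a rational function
on $X$ and $\psi:\ad(E)\dashrightarrow\ad(E')$ is a rational isomorphism
of bundles of Lie algebras. Since
$(\Psi\theta,\Psi\theta)=a^2(\theta,\theta)$, multiplication by $a^2$
preserves $H^0(X,K_X^2)$. So $a$ is constant, and $\psi(V)=V'$. Let $x$
now be any point. By the Cartan decomposition of $G(\C((z)))$, in
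suitable local trivializations $\psi$ is ${\rm Ad}\,\mu(z)$ for a
cocharacter $\mu$. For $\theta\in V$, the regularity of $\psi(\theta)$
forces $\theta(x)$ into the sum of the nonnegative weight spaces of
$\mu$. By Lemma \ref{general}(2), $\mu$ is trivial. Hence $\psi$ is an
isomorphism everywhere.
\end{proof}

\section{Correspondences for simple groups}\label{sec7}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm0}]
The image of $W$ in $\cM\times\cM'$ is closed and proper over $\cM$. It
is finite over $\cM$, because $\cM'$ has no complete curves. We must
show that it is the graph of a standard isomorphism, so we may replace
$W$ by the normalization of this image. By Proposition \ref{finite} and
Proposition \ref{etale}, both $p$ and $q$ are finite and \'etale in
codimension one. By Corollary \ref{simple}, after passing to a further
cover we may assume that the smooth locus of $W$ is simply connected.
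Proposition \ref{extend} now gives finite equivariant morphisms
\[
\cH\,\stackrel{P}{\longleftarrow}\,\cW\,\stackrel{Q}{\longrightarrow}\,
\cH'
\]
over ${\mathbb A}^1$. The equalities $\cO(B)=\cO(\cW_0)=\cO(B')$ give an
equivariant isomorphism $\phi:B\to B'$.

Let $\overline\cN$ be the normalization of the closure of
$\widetilde\cN$ in $\cW$. This closure is swept out by the limits of
general orbits, so $\overline\cN$ is finite and surjective over both
$\cN$ and $\cN'$. Take a general $y\in\widetilde\cN$, and put $E=P(y)$
and $E'=Q(y)$. By Eqn. \eqref{Utilde}, the maps $P$ and $Q$ identify the
set of points of $\cW_0$ with limit $y$ with $V$ and with $V'$. This
gives an equivariant, hence linear, isomorphism $\Psi:V\to V'$ with
$h'\circ\Psi=\phi\circ h$.

We first show that there is a standard isomorphism $\sigma$ such that
\begin{equation}\label{onN}
Q\,=\,\sigma\circ P\quad\text{on } \overline\cN\, .
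\end{equation}
Suppose that $n\neq 3$. The general fibers $A_b$ and $A'_{\phi(b)}$ have
the common unramified cover $\widetilde A_b$. So Proposition \ref{mono}
gives $\phi(\cD)=\cD'$. By Proposition \ref{linear}, the bundle $E'$ is
obtained from $E$ by $f$ and an isomorphism $G\to G'$. There are only
finitely many of these up to inner automorphisms, and Eqn. \eqref{onN}
follows.

Suppose that $n=3$, so that both cases are exceptional. Let $\cS$ be the
moduli space of semistable rank two bundles with fixed determinant of
parity $\delta$. Then $\cN=\cS/J[2]$, where $J$ is the Jacobian. We use
the descriptions of $\cS$ in \cite{NR}.
\begin{itemize}
\item If $\delta$ is odd, then $\cS$ is the smooth base locus of a
pencil of quadrics in $\PP^5$, and $X$ is the double cover of the pencil
branched at its six singular members. The moduli space of Higgs bundles
with fixed determinant is smooth, and it is simply connected because it
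contains $T^*\cS$. So $\overline\cN=\cS$.
\item If $\delta$ is even, then $\cS=\PP^3$, and the nonstable bundles
form the Kummer quartic of $J$. The universal cover, \'etale in
codimension one, of the moduli space of Higgs bundles with fixed
determinant has degree two \cite{FM}. So $\overline\cN$ is the double
cover of $\PP^3$ branched along the quartic, which is singular.
\end{itemize}
Hence $\delta=\delta'$.

In the odd case we get an isomorphism $\cS\cong\cS'$. It is linear, so
$X\cong Y$. The automorphisms of $\cS$ acting trivially on the pencil
are the $32$ sign changes of the coordinates, so
$|\Aut\cS|\leq 16\,|\Aut X|$. On the other hand, pullback followed by
tensoring with a line bundle gives an action on $\cS$ of an extension of
$\Aut X$ by $J[2]$. This action is faithful, because $J[2]$ acts
faithfully on $\cS$ and $\Aut X$ acts faithfully on
$H^3(\cS,\Q)\cong H^1(X,\Q)$ \cite{MN}. So it gives all the
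automorphisms, and Eqn. \eqref{onN} holds.

In the even case, the map $\overline\cN\to\PP^3$ is given by the
complete linear system of half the anticanonical class. So we get an
isomorphism $\cS\cong\cS'$ preserving the Kummer quartics. After a
translation by $J[2]$, it is induced by an isomorphism of principally
polarized Jacobians. By the classical Torelli theorem, it is induced by
an isomorphism $X\to Y$. Again Eqn. \eqref{onN} holds.

Composing with $\sigma^{-1}$, we may now assume in all cases that
$\cH'=\cH$ and that $P=Q$ on $\overline\cN$. It remains to prove that
$P=Q$. The proportional classes $P^*\cL$ and $Q^*\cL$ agree on the
projective variety $\overline\cN$, so they are equal.

For $u\in\cO(\cW_0)$, consider the obstruction in
$H^1(\widetilde A_b,\cO)$ to extending $u$ to first order in $\lambda$.
It can be computed by Eqn. \eqref{kappa} through either $P$ or $Q$, and
the two K\"ahler classes are equal. So $u$ has the same Hamiltonian
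vector field for $P^*\Omega$ and for $Q^*\Omega$. Evaluate this field at
a point $\theta\in V$, and let $v\in T_y\widetilde\cN=V^*$ be its
projection. The two descriptions of the field give, up to a common
constant,
\[
\langle v,\theta_1\rangle\,=\,d(u|_V)_\theta(\theta_1)\,=\,
\langle v,\Psi\theta_1\rangle
\]
for all $\theta_1\in V$. For general $\theta$, the vectors $v$ span
$V^*$, because $h|_V$ is finite. Hence $\Psi$ is the identity, and $P=Q$
on $\cW_0$.

On the fiber over $y$ of the vector bundle in Eqn. \eqref{Utilde}, the
linear maps $P$ and $Q$ therefore differ by $\lambda\alpha$ for some
$\alpha\in V$. The operator $(Q^*-P^*)/\lambda$ induces a derivation
$\cO(\cH_0)\to\cO(\cW_0)$ which lowers weights by one. It takes the
function $(\theta(x),\theta(x))$ to a function of weight one, whose
restriction to $V$ is $2(\alpha(x),\theta(x))$. But $\cO(\cW_0)=\cO(B)$
has no nonzero element of weight one. By Lemma \ref{general}(1), we get
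$\alpha=0$. Thus $P=Q$, and the theorem is proved.
\end{proof}

\begin{remark}\label{sharp}
{\rm For coprime $r$ and $d$, the variety $\cM_X(r,d)$ is rational,
since it contains an affine bundle over a rational variety \cite{KS}. So
for any two Riemann surfaces of the same genus, these moduli spaces have
a common dense open subset. Hence Theorem \ref{thm0} fails if $p$ is
only assumed to be dominant. It also fails if $q$ is only assumed to be
nonconstant, as one sees by pulling back connections along a covering
$Y\to X$ of degree greater than one.}
\end{remark}

The last section extends the result to reductive groups.

\section{Moduli of connections for reductive groups}\label{sec8}

\begin{proof}[Proof of Theorem \ref{thm00}]
The isogeny $G\to G_{\rm ad}\times G/[G,G]$ induces a finite surjective
morphism from $\cM_X(G,\delta)$ to a component of the moduli space for
the target group. So the three conditions are sufficient. For the
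converse, we may assume that $G$ and $G'$ are products of simple adjoint
groups and tori. Then
\[
\cM\,=\,\cM_1\times\dots\times\cM_s\times{\mathbb E}\, ,
\]
where $s\geq 1$, the $\cM_i$ belong to the simple factors, and
${\mathbb E}$ is an extension of an abelian variety by a vector group.
The dimension of ${\mathbb E}$ is $2g$ times that of the center of $G$.

Suppose that $\cM$ and $\cM'$ are commensurable. By Proposition
\ref{etale}, they have a common normal finite cover $W$ which is \'etale
in codimension one over both. By Corollary \ref{simple}, the fundamental
group of the smooth locus of $\cM$ is the product of $\pi_1({\mathbb E})$
and a finite abelian group, and similarly for $\cM'$. Replace $W$ by the
cover corresponding to the subgroup of $k$--th multiples, where $k$
annihilates both finite groups. Then
\[
W\,\cong\,W_1\times\dots\times W_s\times\widetilde{\mathbb E}\,\cong\,
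W'_1\times\dots\times W'_{s'}\times\widetilde{\mathbb E}'\, .
\]
Here $W_i\to\cM_i$ is finite and \'etale in codimension one, $W_i$ has
simply connected smooth locus, and $\widetilde{\mathbb E}$ is again an
extension of an abelian variety by a vector group. The same holds for
the primed factors.

The variety $\prod W_i$ has no nonconstant morphism to an abelian
variety, and by Lemma \ref{meet} it has no nonconstant regular function.
So every morphism from it to $\widetilde{\mathbb E}'$ is constant. By
symmetry, the projections of $W$ to $\widetilde{\mathbb E}$ and
$\widetilde{\mathbb E}'$ have the same fibers, and so
$\prod W_i\cong\prod W'_j$.

By Proposition \ref{extend}, the $\cL_i$ and the $\cL'_j$ span the same
space of divisor classes on this variety. Since $\cO(W_i)=\C$, a class
$\sum a_i\cL_i$ has an effective multiple exactly when all $a_i\geq 0$.
Comparing extremal rays, we get $s=s'$, and after renumbering $\cL'_i$
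is a positive multiple of $\cL_i$. The sections of the powers of $\cL_i$
are pulled back from $W_i$, and they separate its points. So the
projections to $W_i$ and $W'_i$ have the same fibers, and
$W_i\cong W'_i$.

Theorem \ref{thm0}, applied to $\cM_i\leftarrow W_i\to\cM'_i$, now shows
that $X\cong Y$, and that the simple factors agree together with their
topological types. Finally, $\dim\cM=\dim\cM'$ shows that the centers
have the same dimension.
\end{proof}

\begin{thebibliography}{CFFM}

\bibitem[BLS]{BLS} A. Beauville, Y. Laszlo and C. Sorger, The Picard
group of the moduli of $G$-bundles on a curve, \textit{Compositio Math.}
\textbf{112} (1998), 183--216.

\bibitem[BF]{BF} D. Ben-Zvi and E. Frenkel, Geometric realization of the
Segal--Sugawara construction, in: \textit{Topology, geometry and quantum
field theory}, London Math. Soc. Lecture Note Ser. 308, 2004, 46--97.

\bibitem[BGM]{BGM} I. Biswas, T. L. G\'omez and V. Mu\~noz,
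Automorphisms of moduli spaces of vector bundles over a curve,
\textit{Expo. Math.} \textbf{31} (2013), 73--86.

\bibitem[BM1]{BM1} I. Biswas and V. Mu\~noz, Torelli theorem for the
moduli spaces of connections on a Riemann surface, arXiv:math/0512236.

\bibitem[BM2]{BM2} I. Biswas and V. Mu\~noz, Torelli theorem for moduli
spaces of ${\rm SL}(r,\C)$-connections on a compact Riemann surface,
arXiv:math/0702579.

\bibitem[BFM]{BFM} A. Borel, R. Friedman and J. W. Morgan, Almost
commuting elements in compact Lie groups, \textit{Mem. Amer. Math. Soc.}
\textbf{157} (2002), no. 747.

\bibitem[CFFM]{CFFM} M. A. de Cataldo, R. Fringuelli, A. Fernandez
Herrero and M. Mauri, Hitchin fibrations are Ng\^o fibrations,
arXiv:2502.04966.

\bibitem[De]{De} M. Demazure, Automorphismes et d\'eformations des
vari\'et\'es de Borel, \textit{Invent. Math.} \textbf{39} (1977),
179--186.

\bibitem[Fa]{Fa} G. Faltings, Stable $G$-bundles and projective
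connections, \textit{J. Algebraic Geom.} \textbf{2} (1993), 507--568.

\bibitem[FM]{FM} C. Felisetti and M. Mauri, P=W conjectures for
character varieties with symplectic resolution, arXiv:2006.08752.

\bibitem[FT]{FT} E. Frenkel and C. Teleman, Geometric Langlands
correspondence near opers, arXiv:1306.0876.

\bibitem[Fr]{Fr} R. Fringuelli, Automorphisms of moduli spaces of
principal bundles over a smooth curve, arXiv:2112.08750.

\bibitem[Go]{Go} M. Got\^o, A theorem on compact semi-simple groups,
\textit{J. Math. Soc. Japan} \textbf{1} (1949), 270--272.

\bibitem[Hi1]{Hi1} N. J. Hitchin, The self-duality equations on a
Riemann surface, \textit{Proc. London Math. Soc.} \textbf{55} (1987),
59--126.

\bibitem[Hi2]{Hi2} N. J. Hitchin, Stable bundles and integrable systems,
\textit{Duke Math. J.} \textbf{54} (1987), 91--114.

\bibitem[HR]{HR} J.-M. Hwang and S. Ramanan, Hecke curves and Hitchin
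discriminant, \textit{Ann. Sci. \'Ecole Norm. Sup.} \textbf{37} (2004),
801--817.

\bibitem[KS]{KS} A. King and A. Schofield, Rationality of moduli of
vector bundles on curves, \textit{Indag. Math.} \textbf{10} (1999),
519--535.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \textit{Birational geometry of
algebraic varieties}, Cambridge University Press, 1998.

\bibitem[MN]{MN} D. Mumford and P. Newstead, Periods of a moduli space
of bundles on curves, \textit{Amer. J. Math.} \textbf{90} (1968),
1200--1208.

\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan, Moduli of vector
bundles on a compact Riemann surface, \textit{Ann. of Math.} \textbf{89}
(1969), 14--51.

\bibitem[No]{No} M. V. Nori, Zariski's conjecture and related problems,
\textit{Ann. Sci. \'Ecole Norm. Sup.} \textbf{16} (1983), 305--344.

\bibitem[Si1]{Si1} C. T. Simpson, Moduli of representations of the
fundamental group of a smooth projective variety II, \textit{Publ. Math.
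IH\'ES} \textbf{80} (1994), 5--79.

\bibitem[Si2]{Si2} C. T. Simpson, The Hodge filtration on nonabelian
cohomology, in: \textit{Algebraic geometry, Santa Cruz 1995}, Proc.
Sympos. Pure Math. 62, Part 2, 1997, 217--281.

\bibitem[Sin]{Sin} A. Singh, A note on the moduli spaces of holomorphic
and logarithmic connections over a compact Riemann surface,
arXiv:2102.03524.

\bibitem[Te]{Te} C. Teleman, Borel--Weil--Bott theory on the moduli
stack of $G$-bundles over a curve, \textit{Invent. Math.} \textbf{134}
(1998), 1--57.

\end{thebibliography}

\end{document}
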